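\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mtheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathsf C}
\newcommand{\LL}{\mathsf L}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Bc}{\mathcal B}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bdot}{\boldsymbol{\cdot}}
\DeclareMathOperator{\lev}{lev}
\numberwithin{equation}{section}

\begin{document}

\title[Sets of Lengths under Finite Elasticity]{The Characterization of Sets of Lengths under Finite Elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a Krull Domain with finitely generated class group $G$. For finite $G$, the Structure Theorem for Sets of Lengths and Schmid's Realization Theorem describe the sets of lengths that can occur. For infinite $G$, Grynkiewicz characterized finite elasticity and showed that it bounds the gaps in sets of lengths. However, the classical Structure Theorem fails under finite elasticity already for $G=\Z$.

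We prove the theorem that replaces it, together with its converse. If $H$ has finite elasticity, then there is an integer $D$ such that every set of lengths $L$ contains all members of some residue class modulo $D$ lying between $\min L$ and $\max L$. Conversely, for each $D$ there is a Dedekind Domain with class group $\Z^{10}$ and finite elasticity in which every finite set with this property is, after translation, a set of lengths. If $G$ has torsion-free rank one, then the sets of lengths are moreover unions of boundedly many arithmetic progressions with a common difference, and this fails for $G=\Z^2$. The structural results hold for Transfer Krull Monoids as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines, up to translation, which families of sets of lengths can occur in a Krull Domain with finitely generated class group and finite elasticity. We first recall what is known for finite and for infinite class groups.

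\subsection*{Sets of Lengths:}
The set of lengths $\LL(a)$ of an element $a$ of a monoid $H$ consists of all $k$ such that $a$ is a product of $k$ atoms. The system $\mathcal L(H)$ of these sets determines the elasticity $\rho(H)=\sup \max \LL(a)/\min\LL(a)$, taken over non-units. It also determines the set $\Delta(H)$ of gaps between consecutive lengths.

For Krull Monoids with finite class group there are two matching theorems. By Geroldinger's Structure Theorem \cite{Ge88} \cite[Chapter 4]{GHK}, every set of lengths is an almost arithmetical multiprogression. That is, it arises from a segment of a periodic set by deleting elements near its two ends, where the period and the size of the ends are bounded in terms of $H$. By Schmid's Realization Theorem \cite{Sc}, for any given bounds, all such sets occur up to translation in a single Krull Monoid with finite class group.

\subsection*{Infinite Class Groups and Finite Elasticity:}
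When the class group $G$ is infinite, the arithmetic depends on the set $G_0\subseteq G$ of classes containing primes. If $G_0=G$, then every finite nonempty set of integers greater than one is a set of lengths, by a theorem of Kainrath \cite{Ka}. If $G_0$ has finite Davenport constant, then the Structure Theorem holds \cite{GG}, but for finitely generated $G$ this only covers finite sets $G_0$.

Infinite subsets of $G=\Z$ were studied by Geroldinger, Grynkiewicz, Schaeffer and Schmid. They proved that $\rho(H)$ is finite exactly when $\Delta(H)$ is \cite[Theorem 4.2]{GGSS}, and that the Structure Theorem may fail even then \cite[Section 6]{GGSS}. Grynkiewicz \cite{Gr} characterized finite elasticity for every finitely generated $G$. He deduced that it implies the finiteness of $\Delta(H)$ and of the catenary degree, and also the Structure Theorem for Unions. As far as we know, bounded elasticity and bounded gaps were the only general restrictions known for the individual sets of lengths.

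\subsection*{Zero-Sum Sequences and Convex Geometry:}
As usual, we work with zero-sum sequences over $G_0$. We show that each of them is assembled, as a forest of bounded height, from finitely many kinds of pieces. Several ingredients come from \cite{Gr}: the subset $G_0^\diamond$, the fact that $G_0$ stays close to a simplicial cone, and a tree-like structure inside atoms that allows terms to be exchanged. We need a form of these that also detects whether a zero-sum sequence is an atom, and we prove it directly. The splitting of large vectors into bricks resembles a technique from block-structured integer programming \cite{CKLPP}. To interpolate between two factorizations we round a vertex of a polytope, in the manner of Shapley--Folkman and Beck--Fiala \cite{BF}.

\subsection*{Main Results:}
The answer is expressed by the following notion.

\begin{definition}
Let $D\geq 1$. A finite nonempty set $L\subseteq\Z$ is \textbf{$D$-spanned} if
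$$(a+D\Z)\cap[\min L,\max L]\subseteq L\quad\mbox{for some $a\in\Z$.}$$
\end{definition}

A $D$-spanned set has gaps at most $D$, but the condition is much stronger than having bounded gaps. For a prime $p$, delete from $[0,p^2]$ the integers congruent to $1$ modulo $p$. The resulting set has gaps at most $2$, yet it is $D$-spanned for no $D<p$.

Let $H$ be a Transfer Krull Monoid over a subset of a finitely generated abelian group $G$, with $\rho(H)<\infty$. Main Theorem \ref{mt-structure} gives a $D$ such that all sets of lengths of $H$ are $D$-spanned. Main Theorem \ref{mt-char} shows that, up to translation, nothing more is true in general: for each $D$, one Dedekind Domain with class group $\Z^{10}$ and finite elasticity realizes all $D$-spanned sets. Thus one residue class is forced, while the others can be arbitrary. Main Theorem \ref{mt-rankone} shows that this freedom disappears in torsion-free rank one, where every set of lengths is a union of boundedly many arithmetic progressions with a common difference. The paper is arranged as follows.

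\begin{itemize}
\item[Section \ref{sec-prelim}:] We fix notation and state the standard results that we use.
\item[Section \ref{sec-forests}:] We construct the forests, and express $\max\LL(S)$ as the value of a fixed integer program.
\item[Section \ref{sec-modify}:] We give two ways of producing new factorizations from old ones.
\item[Section \ref{sec-fact}:] We prove the three main theorems, and show that the last of them fails for $G=\Z^2$.
\end{itemize}

\section{Preliminaries and General Notation}\label{sec-prelim}

\subsection{Sequences and Transfer Krull Monoids}
We write $\Z_+$ and $\R_+$ for the non-negative integers and reals, and $x^+=\max\{x,0\}$. Intervals are intervals of integers. Inequalities, minima and congruences of vectors are taken coordinatewise, and $|v|$ is the sum of the coordinates of a vector $v\geq 0$.

Let $G_0$ be a subset of an abelian group $G$. A \textbf{sequence} over $G_0$ is an element $S$ of the free abelian monoid $\Fc(G_0)$, and it has a length $|S|$ and a sum $\sigma(S)\in G$. As in \cite{Gr}, products, powers and quotients are written $S\bdot T$, $S^{[n]}$ and $S\bdot T^{[-1]}$. Repeated terms of a sequence are regarded as distinct objects. The zero-sum sequences form a monoid $\Bc(G_0)$, whose \textbf{atoms} are the minimal zero-sum sequences. We abbreviate its invariants to $\rho(G_0)$ and $\mathcal L(G_0)$. A factorization $z$ is always a factorization into atoms, and $|z|$ is its length.

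A \textbf{Transfer Krull Monoid} over $G_0$ is a monoid $H$ with a weak transfer homomorphism to $\Bc(G_0)$. We only need that then $\mathcal L(H)=\mathcal L(G_0)$. Every Krull Monoid or Krull Domain is Transfer Krull over its set of classes containing primes \cite[Section 2]{Gr}. We use two further facts.
\begin{itemize}
\item[(P1)] If $G_0$ generates $G$ as a monoid, then some Dedekind Domain has class group $G$ and has $G_0$ as its set of classes containing primes \cite[Theorem 3.7.8]{GHK}.
\item[(P2)] A minimal zero-sum sequence of integers whose terms are at most $m\geq 1$ has at most $m$ negative terms \cite{La}. Hence a minimal zero-sum sequence over $[-m,m]$ has length at most $2m$.
\end{itemize}

\subsection{Convex Geometry and Finiteness}
Let $G=\Z^d\oplus G_T$ with $G_T$ finite. Write $\bar g\in\Z^d\subseteq \R^d$ for the projection of $g\in G$, and $\bar\sigma(S)$ for that of $\sigma(S)$. Geometric notions applied to elements of $G$ refer to their projections. This includes linear independence, the span $\R\la X\ra$ and the convex cone $\C(X)$. A set is \textbf{bound to} $Y\subseteq\R^d$ if its points have bounded distance from $Y$.

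Let $F\subseteq G$ be finite with $\C(F)=\R^d$. A \textbf{triangulation} of $F$ is a family $\Sigma$ of linearly independent subsets of $F$, closed under taking subsets, such that each $v\in\R^d$ has a unique expression $v=\sum_{x\in F}c_x(v)\bar x$ with non-negative coefficients and support in $\Sigma$. The functions $c_x$ are continuous and piecewise linear, hence Lipschitz.
\begin{itemize}
\item[(P3)] Every linearly independent $X\subseteq F$ belongs to a triangulation of $F$. One refines the regular subdivision with heights $0$ on $X$ and $1$ elsewhere \cite[Chapter 2]{DRS}.
\item[(P4)] A set bound to each of finitely many polyhedral cones is bound to their intersection \cite{Ho} \cite[Section 3]{Gr}.
\item[(P5)] A subset of $\Z_+^n$ has finitely many minimal elements (Dickson). The kernel of a homomorphism from $\Z_+^n$ to an abelian group is a finitely generated monoid (Gordan).
\item[(P6)] For each first-order formula $\phi(x,y_1,\ldots,y_n)$ over $(\Z,+,<)$, there are $D$ and $M$ such that, for all $y\in\Z^n$, the set $\{x:\phi(x,y)\}$ is a union of at most $M$ arithmetic progressions with difference $D$.
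\end{itemize}
To see (P6), use Presburger's quantifier elimination \cite[Section 3.1]{Ma} to write $\phi$ as a Boolean combination of linear inequalities and congruences. The inequalities cut $\Z$ into boundedly many intervals, and on each of these membership is periodic with a fixed period.

\section{Levels, Bricks and Forests}\label{sec-forests}

From here through Section \ref{sec-spanning}, we fix $G=\Z^d\oplus G_T$ and $G_0\subseteq G$ with $\rho(G_0)<\infty$. Discard the elements lying in no zero-sum sequence, and replace $G$ by the subgroup generated by the others. This does not increase $d$, and afterwards some finite set $E\subseteq G_0$ generates $G$ as a monoid.

\subsection{Levels}
Let $G_0^\diamond$ be the set of elements of $G_0$ whose multiplicity in atoms is unbounded. There is no nontrivial zero-sum sequence $A=g_1\bdot\ldots\bdot g_k$ over $G_0^\diamond$. Otherwise, for each $n$, choose atoms $U_i$ containing $g_i^{[n]}$. Then $U_1\bdot\ldots\bdot U_k$ is divisible by $A^{[n]}$, so $\rho(G_0)\geq n/k$ for all $n$.

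It follows that $0$ is not in the convex hull of $G_0^\diamond$. Repeated separation gives subspaces $\R^d=V_d\supset\ldots\supset V_0=\{0\}$ and linear forms $\lambda_1,\ldots,\lambda_d$ on $\R^d$ such that $V_{k-1}=V_k\cap\ker\lambda_k$, and $\lambda_k(\bar g)\geq 0$ whenever $g\in G_0^\diamond$ and $\bar g\in V_k$.

\begin{definition}
The \textbf{level} $\lev(g)$ of $g\in G_0^\diamond$ is the least $k\in[1,d]$ with $\bar g\in V_k$, so that $\lambda_k(\bar g)>0$. Elements of $G_0\setminus G_0^\diamond$ have level $d+1$. For $k\geq 1$, let $G_k$ be the set of elements of level $k$.
\end{definition}

\begin{lemma}\label{lem-load}
Let $X\subseteq G_0$ be linearly independent and let $n\geq 1$. Consider all equations $-\bar\sigma(S)=\sum_{x\in X}c_x\bar x$ with $c_x\geq 0$, $S\in\Fc(G_0)$ and $|S|\leq n$. If $c_x$ is unbounded among them, then $x\in G_0^\diamond$.
\end{lemma}

\begin{proof}
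There is an integer $q\geq 1$, depending only on $X$ and $G$, such that $S^{[q]}\bdot\prod_x x^{[qc_x]}$ is a zero-sum sequence. In any factorization of it, each atom uses a term of $S^{[q]}$, since $X$ is independent. So there are at most $qn$ atoms, and one of them contains $x$ at least $c_x/n$ times.
\end{proof}

\begin{proposition}\label{prop-chain}
Let $F$ be finite with $E\subseteq F\subseteq G_0$, and let $\Sigma$ be a triangulation of $F$. Then there is a chain $\emptyset=X_0\subseteq X_1\subseteq\ldots\subseteq X_d$ in $\Sigma$ such that, for each $k\in[0,d]$, the elements of $X_k$ have level at most $k$, and $-G_{k+1}$ is bound to $\C(X_k)$.
\end{proposition}

\begin{proof}
Call $X\in\Sigma$ \emph{loaded} if there are $S_1,S_2,\ldots\in\Fc(G_0)$ of bounded length with
\begin{equation}\label{eq-loaded}
-\bar\sigma(S_i)=\sum_{x\in X}c_{x,i}\bar x\quad\mbox{ and }\quad c_{x,i}\to\infty\ \mbox{ for all $x\in X$.}
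\end{equation}
The empty set is loaded, and loaded sets lie in $G_0^\diamond$ by Lemma \ref{lem-load}. Choose $X_k$ maximal among the loaded sets that contain $X_{k-1}$ and consist of elements of level at most $k$. Now fix $k$, put $X=X_k$, and take $S_i$ as in \eqref{eq-loaded}.

\subsection*{Claim A} $G_{k+1}$ is bound to $\R\la X\ra$.

Suppose the distance from $g_i\in G_{k+1}$ to $\R\la X\ra$ tends to infinity. Put $v_i=-\bar g_i-\bar\sigma(S_i)$. Since the functions $c_x$ are Lipschitz, we can thin out the $S_i$, keeping the $g_i$, so that $c_x(v_i)\to\infty$ for all $x\in X$. The numbers $c_x(v_i)$ are rational with bounded denominators. Thus, along a subsequence, the support is fixed and each $c_x(v_i)$ is constant or tends to infinity. Let $X'\in\Sigma$ be the set of those $x$ where it tends to infinity. Clearing denominators and moving the constant terms to the left shows that $X'$ is loaded. It contains $X$ properly, by the choice of the $g_i$.

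By the maximality of $X$, the highest level $j\leq d$ occurring in $X'$ is at least $k+1$. The expansion of $v_i$ gives $\lambda_j(v_i)\to\infty$. On the other hand, $v_i\in V_{k+1}$ and $\lambda_{k+1}(v_i)=-\lambda_{k+1}(\bar g_i)<0$, so $\lambda_j(v_i)\leq 0$. This contradiction proves Claim A.

\smallskip

As $\R\la X\ra$ is a rational subspace, Claim A shows that $G_{k+1}$ falls into finitely many classes modulo $\R\la X\ra$. Fix one of them. By Carath\'eodory's Theorem, there are a set $Y\subseteq E$, linearly independent modulo $\R\la X\ra$, and reals $a_y>0$, such that every $g$ in the class satisfies
$$u:=\bar g+\sum_{y\in Y}a_y\bar y=\sum_{x\in X}\gamma_x\bar x$$
for some $\gamma_x\in\R$ depending on $g$. It suffices to show that all $\gamma_x\leq 0$.

If not, then $\theta_i=\min\{c_{x,i}/\gamma_x:\gamma_x>0\}$ tends to infinity, and we may assume that the minimum is always attained at the same $x_0$. Then
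$$-\bar\sigma(S_i)=\theta_i\bar g+\sum_{y\in Y}\theta_ia_y\bar y+\sum_{x\in X\setminus\{x_0\}}(c_{x,i}-\theta_i\gamma_x)\bar x.$$
The coefficients are non-negative, and the vectors on the right are linearly independent because $\gamma_{x_0}\neq 0$. Lemma \ref{lem-load} gives $\{g\}\cup Y\subseteq G_0^\diamond$. Let $j\geq k+1$ be the highest level in this set. Then $\lambda_j(u)>0$, which contradicts $u\in V_k$.
\end{proof}

\subsection{Heads and Bricks}
For $k=1,\ldots,d+1$ in turn, we construct a finite set $F_k$ of \textbf{heads}, with $E\cap G_k\subseteq F_k\subseteq G_k$, and a finite set $\Gamma_k\subseteq\Z^d\setminus\{0\}$ of \textbf{bricks}.

Let $\mathcal X_k$ be the family of linearly independent sets $X\subseteq F_1\cup\ldots\cup F_{k-1}$ such that $-G_k$ is bound to $\C(X)$. It is nonempty by Proposition \ref{prop-chain} applied with $F=E$. Choose $\Gamma_k$ as small as possible with
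$$\C(\Gamma_k)=-\bigcap_{X\in\mathcal X_k}\C(X).$$
After replacing the bricks by positive multiples, we obtain for each $b\in\Gamma_k$ and $X\in\mathcal X_k$ a unique relation
\begin{equation}\label{eq-filling}
b+\sum_{x\in X}c_xx=0\quad\mbox{in $G$, with all $c_x\in\Z_+$.}
\end{equation}

By (P4), $G_k$ is bound to $\C(\Gamma_k)$. Hence it is covered by finitely many translates of the monoid generated by $\Gamma_k$. For each $g\in G_k$, fix one such translate containing $g$ and a corresponding coefficient vector $n(g)\in\Z_+^{\Gamma_k}$. Use Dickson's Lemma to partition $G_k$ into finitely many classes, each belonging to one translate and having a member $h_0$ with $n(h_0)\leq n(g)$ for all its members $g$. Refine this partition according to the vector $\min\{n(g)-n(h_0),|\mathcal X_k|\}$. Then refine it again by Dickson's Lemma, so that each class has a member $h$ with $n(h)\leq n(g)$ for all its members $g$. Let $F_k$ consist of all these elements $h_0$ and $h$, together with $E\cap G_k$.

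Put $h(g)=h$ and $\beta(g)=n(g)-n(h)$. Then
$$g=h(g)+\sum_{b\in\Gamma_k}\beta_b(g)\,b.$$
The first refinement ensures that
\begin{equation}\label{eq-bighead}
\beta_b(g)>0\quad\mbox{implies}\quad n_b(h(g))-n_b(h_0)\geq|\mathcal X_k|.
\end{equation}

From now on $F=F_1\cup\ldots\cup F_{d+1}$. Let $\Omega$ be the formally disjoint union of $F,\Gamma_1,\ldots,\Gamma_{d+1}$. Let $w:\Fc(G_0)\to\Z_+^\Omega$ be the homomorphism sending $g$ to one copy of $h(g)$ together with $\beta_b(g)$ copies of each brick $b$. A vector $v\in\Z_+^\Omega$ has a sum $\sigma(v)\in G$, and $\sigma(w(S))=\sigma(S)$.

\begin{definition}
A \textbf{filling} of $b$ is the vector in $\Z_+^\Omega$ of a relation \eqref{eq-filling}. A \textbf{root} is the multiplicity vector of a minimal zero-sum sequence over $F$. Roots and fillings are called \textbf{pieces}. There are finitely many of them, and we fix $R\geq 1$ with $|r|\leq R$ for all roots $r$.
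\end{definition}

\begin{proposition}\label{prop-pieces}\
\begin{itemize}
\item[1.] Every $v\in\R_+^\Omega$ with $\bar\sigma(v)=0$ is a non-negative real combination of pieces.
\item[2.] For every $S\in\Bc(G_0)$, the vector $w(S)$ is a sum of pieces.
\end{itemize}
\end{proposition}

\begin{proof}
1. The restriction of $v$ to $F$ lies in the polyhedron
$$\Big\{c\in\R_+^F:\ \sum_{x\in F}c_x\bar x=-\sum_{b}v_bb\Big\},$$
where $b$ runs over the bricks. The recession cone of this polyhedron is spanned by the roots. So we may assume that the restriction is a vertex $c$. Its support is then linearly independent, and by (P3) it belongs to a triangulation $\Sigma$ of $F$. Let $X_0\subseteq\ldots\subseteq X_d$ be given by Proposition \ref{prop-chain}. Then $X_{k-1}\in\mathcal X_k$ for all $k$, so every brick $b$ has a filling $f_b$ whose heads lie in $X_d$. Now $c$ and the restriction of $\sum_bv_bf_b$ to $F$ express the same vector, and both have support in $\Sigma$. Hence they agree, and $v=\sum_bv_bf_b$.

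2. We subtract fillings from $w(S)$ to remove the bricks from $\Gamma_1$, then those from $\Gamma_2$, and so on. Suppose we have reached $\Gamma_k$ and the current vector $v$ contains $b\in\Gamma_k$. Some term $g\in G_k$ of $S$ has $\beta_b(g)>0$. Only heads of level less than $k$ have been removed so far, so $v$ still contains $h(g)$. Replace this head by $h_0$ and the bricks $n(h(g))-n(h_0)$. By \eqref{eq-bighead}, the resulting zero-sum vector $v'$ has $v'_b\geq|\mathcal X_k|$. Apply Item 1 to $v'$. Since $b$ has at most $|\mathcal X_k|$ fillings, one of them, say $f$, gets a coefficient of at least $1$. Thus $f\leq v'$. As $v$ contains $b$ and agrees with $v'$ on the heads of level less than $k$, also $f\leq v$, and we subtract $f$. When no bricks remain, we are left with a zero-sum sequence over $F$, which is a sum of roots.
\end{proof}

\subsection{Forests and Maximal Lengths}
Let $S\in\Bc(G_0)$. We imagine that each term $g$ owns $w_e(g)$ tokens of each kind $e\in\Omega$, namely its head and its bricks.

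\begin{definition}
A \textbf{forest} on $S$ is a partition of all tokens into \textbf{cells}, each of which is a copy of a piece. If a filling contains a brick of $g$ and the head of $g'$, then $g'$ is a \textbf{child} of $g$. A term whose head lies in a root is a \textbf{root term}. The \textbf{branch} $S_g$ consists of $g$ and all its descendants. The \textbf{tree} of a root is the product of the branches of its root terms.
\end{definition}

A child has lower level than its parent, and induction on the level gives $\sigma(S_g)=h(g)$. Hence the trees are nontrivial zero-sum sequences with product $S$. The tokens of any one cell belong to a single tree. Every decomposition of $w(S)$ into pieces comes from a forest, so forests exist by Proposition \ref{prop-pieces}.2. A forest on an atom has exactly one root. Consequently, every factorization of $S$ is the list of trees of some forest. The trees of a general forest need not be atoms.

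If $v$ is a sum of pieces, let $\mu(v)$ be the largest number of roots in such a sum. The remarks above give
\begin{equation}\label{eq-mu}
\max\LL(S)=\mu(w(S))\quad\mbox{for all $S\in\Bc(G_0)$.}
\end{equation}
Let $\nu(S)$ be the number of terms of $S$ of level $d+1$. Every nontrivial zero-sum sequence has such a term, and all such terms are root terms. Therefore
\begin{equation}\label{eq-nu}
\max\LL(S)\leq\nu(S),\quad\mbox{ and }\quad\nu(U)\leq R\ \mbox{ for every tree or atom $U$.}
\end{equation}

Let $N\geq 1$ be a common multiple of the nonzero minors of the matrix whose columns are the pieces.

\begin{proposition}\label{prop-regular}\
\begin{itemize}
\item[1.] If $j\geq 1$ and $v\in jN\Z_+^\Omega$ has sum zero, then $v$ is a sum of pieces and $j\mid\mu(v)$.
\item[2.] For each $n\geq 1$ there is a $K(n)$ with the following property. If $S,S'\in\Bc(G_0)$ satisfy $\max\LL(S)\leq n$, $w(S)\equiv w(S')\pmod N$ and $\min\{w(S),K(n)\}=\min\{w(S'),K(n)\}$, then $\max\LL(S')=\max\LL(S)$.
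\end{itemize}
\end{proposition}

\begin{proof}
1. The ways to write $v$ as a non-negative real combination of pieces form a polytope, which is nonempty by Proposition \ref{prop-pieces}.1. The total coefficient of the roots is maximized at a vertex. By Cramer's Rule, all coordinates of a vertex lie in $j\Z$.

2. Write $v\preceq v'$ if $v'-v\in N\Z_+^\Omega$. Let $\mathcal M_j$ be the set of sums of pieces that use at least $j$ roots. By Item 1, a zero-sum vector $v'$ lies in $\mathcal M_j$ if and only if $v\preceq v'$ for some $\preceq$-minimal $v\in\mathcal M_j$. By Dickson's Lemma, there are finitely many such $v$. Let $K(n)$ exceed all their coordinates for all $j\leq n+1$. Then $w(S)$ and $w(S')$ lie in the same sets $\mathcal M_j$ with $j\leq n+1$, and \eqref{eq-mu} applies.
\end{proof}

\section{Modifying Factorizations}\label{sec-modify}

\subsection{Enrichment}
We first show that, if $B$ is divisible by an atom with many tokens of some kind, then such an atom can be brought into any factorization at bounded cost. The proof adapts to forests the usual argument that finitely generated monoids are tame.

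\begin{proposition}\label{prop-enrich}
For each $\kappa\geq 1$ there is a $T$ with the following property. Let $z$ be a factorization of $B\in\Bc(G_0)$. Let $\Omega'\subseteq\Omega$ be such that, for each $e\in\Omega'$, some atom dividing $B$ has $w_e\geq T$. Then $B$ has a factorization, of length within $T$ of $|z|$, that contains for each $e\in\Omega'$ an atom with $w_e\geq\kappa$.
\end{proposition}

\begin{proof}
We begin with a single $e$. Suppose an atom $U\mid B$ has $w_e(U)\geq R\kappa$. We claim that an atom with $w_e\geq\kappa$ can be created by replacing at most $T_1(\kappa)$ atoms of $z$ by at most $T_1(\kappa)$ others, where $T_1(\kappa)$ is independent of $B$ and $z$.

Let $\mathcal T$ be a forest whose trees are the atoms of $z$, and let $\mathcal T'$ be a forest on $B$ having $U$ as a tree. Select at most $R\kappa$ terms of $U$ that together own at least $R\kappa$ tokens of kind $e$. Let $\mathcal S'$ be the set of cells of $\mathcal T'$ that contain the head of a selected term or of one of its ancestors. Then $|\mathcal S'|\leq(d+1)R\kappa$, and in any forest containing $\mathcal S'$ the selected terms lie in one tree. Let $\mathcal S$ be the set of cells of $\mathcal T$ that meet a cell of $\mathcal S'$. Its size is also bounded in terms of $\kappa$.

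Let the vectors $n$ and $n'$ count the pieces of each kind in $\mathcal T$ and $\mathcal T'$. The pairs of count vectors giving equal totals in $\Z_+^\Omega$ form a finitely generated monoid, which contains $(n,n')$. Write $(n,n')$ as a sum of generators. Some subsum $(u,u')$ of at most $|\mathcal S|+|\mathcal S'|$ generators dominates the count vectors of $\mathcal S$ and $\mathcal S'$. Remove from $\mathcal T$ a set of cells that has count vector $u$ and includes $\mathcal S$. The freed tokens include those of $\mathcal S'$, so they can be regrouped into a set of cells that has count vector $u'$ and includes $\mathcal S'$.

All but at most $|u|$ trees of $\mathcal T$ remain trees of the new forest. Factor the other new trees into atoms. By \eqref{eq-nu}, this produces at most $R|u|$ atoms in all, and at most $R$ from the tree containing the selected terms. One of the latter has $w_e\geq\kappa$, which proves the claim.

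Now let $\Omega'=\{e_1,\ldots,e_s\}$. Define $\kappa_j=\kappa\prod_{i>j}T_1(\kappa_i)$ by descending recursion, and apply the claim to $(e_1,\kappa_1),\ldots,(e_s,\kappa_s)$ in this order. The $i$-th step decreases the largest value of any $w_e$ on the atoms of the factorization by a factor of at most $T_1(\kappa_i)$. Hence any sufficiently large $T$ works.
\end{proof}

\subsection{Interpolation}
The next proposition lets us form convex combinations of two factorizations, up to a bounded number of atoms. The two factorizations may overlap in an arbitrary way, so we cannot simply take some atoms from each. Instead, we build new atoms that resemble the old ones.

\begin{proposition}\label{prop-interpolate}
Let $\psi:\Fc(G_0)\to Q$ be a homomorphism into a finite commutative monoid. Then there is a constant $C$ with the following property. Let $W$ and $W'$ be zero-sum subsequences of $B\in\Bc(G_0)$, with factorizations having respectively $k_q$ and $k'_q$ atoms of $\psi$-value $q$. Let $t$ be real with $0\leq t\leq 1$. Then $B$ contains a family of disjoint zero-sum subsequences such that
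\begin{itemize}
\item[1.] for each $q\in Q$, at least $(1-t)k_q+tk'_q-C$ of them have $\psi$-value $q$, and
\item[2.] their product $A$ satisfies $w(A)\leq(1-t)w(W)+t\,w(W')$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a forest on each given atom of $W$. The \emph{state} of a term $g$ is the pair $(h(g),\psi(S_g))$, where $S_g$ is its branch. The \emph{class} of an atom consists of the multiset of states of its root terms and the set of states of its other terms. The class determines the $\psi$-value of the atom. The \emph{label} of a term consists of its state, the class of its atom, and whether it is a root term. The numbers of states, classes and labels are bounded independently of $B$.

For a term $g$ of $W$, let $a(g)\in\Z_+^m$ be the vector listing $w(g)$, the indicator vector of the label of $g$, and the number of children of $g$ with each label. Here $m$ is independent of $B$. Put $C_0=2m$. If $g$ lies in an atom whose class is shared by exactly $k$ atoms of $W$, put
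$$x_g=\big(1-t-C_0\lev(g)/k\big)^+.$$
Define $a'(g)$ and $x'_g$ in the same way for $W'$, with $t$ in place of $1-t$. Set $x_g=0$ outside $W$ and $x'_g=0$ outside $W'$.

Consider the polytope of all families $(\xi_g,\xi'_g)\in\R_+^2$, indexed by the terms of $B$, such that $\xi_g+\xi'_g\leq 1$, \ $\xi$ vanishes outside $W$, \ $\xi'$ vanishes outside $W'$, and
$$\sum_g\xi_ga(g)=\sum_gx_ga(g),\qquad\sum_g\xi'_ga'(g)=\sum_gx'_ga'(g).$$
It contains $(x,x')$ and is cut from a product of simplices by $2m$ equations. So at a vertex, all but at most $C_0$ of the pairs $(\xi_g,\xi'_g)$ are integral. Fix a vertex, and let $I$ and $I'$ be the sets of terms with $\xi_g=1$ and $\xi'_g=1$. These sets are disjoint. Moreover,
\begin{equation}\label{eq-round}
\sum_{g\in I}a(g)\leq\sum_gx_ga(g),
\end{equation}
and in each indicator coordinate the two sides differ by at most $C_0$. The same holds for $I'$. We will only use terms from $I\cup I'$, so Item 2 follows from \eqref{eq-round}.

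Fix a class shared by $k$ atoms of $W$, and suppose that $(1-t)k\geq(d+2)C_0$. Consider the label of a non-root term of level $j$ in this class. It occurs in each of the $k$ atoms, so it is carried by $n\geq k$ terms in all. Their parents have level at least $j+1$. Hence the number of children of terms of $I$ that carry this label is at most
$$\Big(1-t-\frac{C_0(j+1)}{k}\Big)n\ \leq\ \Big(1-t-\frac{C_0j}{k}\Big)n-C_0.$$
The right side is at most the number of terms of $I$ carrying the label. Thus, within our class, there is a label-preserving injection $\iota$ from the set of children of terms of $I$ into $I$. Declare the new children of $g\in I$ to be the images under $\iota$ of its old children. By induction on the level, the new branch of $g$ lies in $I$ and has the same sum and $\psi$-value as the old one. Since $\iota$ is injective and its image contains no root terms, distinct root terms have disjoint new branches.

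A root label occurring $c\geq 1$ times in each atom of the class occurs in $I$ at least $c((1-t)k-(d+1)C_0)-C_0$ times. So the new branches can be combined into $\lfloor(1-t)k-(d+2)C_0\rfloor$ disjoint zero-sum sequences having the $\psi$-value of the class. Do this for all such classes of $W$, and likewise for $W'$ using $I'$. For every class, including those we have skipped, we fall short of the desired number by at most $(d+2)C_0+1$. This gives Item 1.
\end{proof}

\section{Factorization Theory}\label{sec-fact}

\subsection{Spanning Progressions}\label{sec-spanning}
We now interpolate between a short and a long factorization. Proposition \ref{prop-interpolate} leaves over a zero-sum sequence with bounded lengths. The main point is to make its contribution exactly the same throughout the interpolation. The last assertion of the next theorem will be needed in rank one.

\begin{theorem}\label{thm-core}
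There is a $D\geq 1$ such that, for every $B\in\Bc(G_0)$, there is an $a\in\Z$ with
$$(a+D\Z)\cap[\min\LL(B)+D,\ \max\LL(B)-D]\subseteq\LL(B).$$
If $w(B)\equiv 0\pmod D$, then one can take $a=0$.
\end{theorem}

\begin{proof}
If the conclusion holds for $B$ and $D$, then it holds for $B$ and every multiple of $D$. Suppose the theorem is false, and choose $B_i$ for which it fails with $D=i!$. Passing to a subsequence, we get a partition $\Omega=\Omega_0\cup\Omega_\infty$ such that the maximum of $w_e$ over the atoms dividing $B_i$ is bounded for $e\in\Omega_0$ and tends to infinity for $e\in\Omega_\infty$. By \eqref{eq-nu}, we have $F_{d+1}\subseteq\Omega_0$. We will find one $D$ that works for all large $i$, which is a contradiction.

\smallskip
\textbf{The Constants.} Let $K\geq K(1)$ exceed $w_e(U)$ for all $e\in\Omega_0$ and all atoms $U$ dividing some $B_i$. Define
$$\psi(S)=\big(w(S)\bmod N,\ \min\{w(S),K\}\big),\qquad\chi(S)=\big(w(S)\bmod N,\ w(S)|_{\Omega_0}\big).$$
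Then $\psi$ is a homomorphism into a finite monoid, and $\chi$ is a homomorphism into an abelian group. Let $Q_0$ be the set of $\psi$-values of atoms dividing some $B_i$. By Proposition \ref{prop-regular}.2, every zero-sum sequence with $\psi$-value $q\in Q_0$ is an atom. Its $\chi$-value $\chi_q$ depends only on $q$. For $r\in\Z_+^{Q_0}$, write $\chi(r)=\sum_qr_q\chi_q$.

Let $(r_j,r'_j)$ be finitely many generators of the monoid of pairs $(r,r')$ with $\chi(r)=\chi(r')$. Put $\delta_j=|r'_j|-|r_j|$, and let $D_0\geq 1$ be a common multiple of the nonzero $\delta_j$. With $C$ given by Proposition \ref{prop-interpolate}, put
$$D_1=ND_0,\qquad C_1=C+|\Omega|,\qquad C_2=2C_1+D_1^{|\Omega|+1}.$$
Choose a positive integer $n\geq R(C_2+D_1)\sum_j|r_j|$ and put $\kappa=K(n)$. None of these constants depends on $i$.

\smallskip
\textbf{The Factorizations.} Let $B=B_i$ with $i$ large, and let $L=\LL(B)$. Apply Proposition \ref{prop-enrich}, with $\Omega'=\Omega_\infty$, to a shortest and a longest factorization. We obtain factorizations $z$ and $z'$ whose lengths are within a bounded distance of $\min L$ and $\max L$. In each of them, mark at most $|\Omega|$ atoms whose product has $w_e\geq\kappa$ for all $e\in\Omega_\infty$.

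Let $k,k'\in\Z_+^{Q_0}$ count the atoms of $z$ and $z'$ by $\psi$-value. Since $\chi(k)=\chi(B)=\chi(k')$, we can write $(k,k')=\sum_jm_j(r_j,r'_j)$ with $m_j\in\Z_+$. Let $m_j^*$ be the largest multiple of $D_1$ not exceeding $(m_j-C_2)^+$. Then $m_j-m_j^*\leq C_2+D_1$.

Call integers $n_j\in[0,m_j^*]$ \emph{admissible} if, for some real $t$ with $0\leq t\leq 1$,
\begin{equation}\label{eq-adm}
n_j\leq(tm_j-C_1)^+\quad\mbox{ and }\quad m_j^*-n_j\leq((1-t)m_j-C_1)^+\quad\mbox{for all $j$.}
\end{equation}
Given such integers, put $y=\sum_j\big((m_j^*-n_j)r_j+n_jr'_j\big)$. Each coordinate $y_q$ is either zero or at most $(1-t)k_q+tk'_q-C_1$. Apply Proposition \ref{prop-interpolate} to the unmarked atoms of $z$ and $z'$. It yields a product $A\mid B$ of $|y|$ atoms, exactly $y_q$ of which have $\psi$-value $q$. The remainder $S=B\bdot A^{[-1]}$ satisfies
\begin{equation}\label{eq-remainder}
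\chi(S)=\sum_j(m_j-m_j^*)\chi(r_j)\quad\mbox{ and }\quad w_e(S)\geq\kappa\ \mbox{ for all $e\in\Omega_\infty$.}
\end{equation}
The first condition holds because $\chi(r_j)=\chi(r'_j)$. The second holds because $w(S)$ dominates a convex combination of the $w$-vectors of the two marked products.

Since $F_{d+1}\subseteq\Omega_0$, the first condition gives $\max \LL(S)\leq\nu(S)\leq n$. By Proposition \ref{prop-regular}.2, all zero-sum sequences satisfying \eqref{eq-remainder} therefore have the same maximal length $\mu_0\leq n$. Setting $a=\mu_0+\sum_jm_j^*|r_j|$, we conclude that
\begin{equation}\label{eq-lengths}
\mu_0+|y|=a+\sum_jn_j\delta_j\in L\quad\mbox{for all admissible $(n_j)$.}
\end{equation}

\smallskip
\textbf{The Progression.} Put $d_j=D_0/|\delta_j|$ if $\delta_j\neq 0$, and $d_j=1$ otherwise. Let $n_j(t)$ be the largest multiple of $d_j$ not exceeding $\min\{m_j^*,(tm_j-C_1)^+\}$. It increases from $0$ to $m_j^*$, in jumps of size $d_j$, as $t$ goes from $0$ to $1$.

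Let $n_j$ be either $n_j(t)$ or its limit from the left at $t$. The first inequality of \eqref{eq-adm} is clear, and so is the second if $n_j=m_j^*$. If $n_j<m_j^*$, then $m_j^*\leq m_j-C_2$ and $n_j\geq tm_j-C_1-D_0$, so the second inequality follows from $C_2\geq 2C_1+D_0$. Hence we may carry out the jumps one at a time and stay admissible. By \eqref{eq-lengths}, this gives a walk in $L$ from $a$ to $\mu_0+\sum_jm_j^*|r'_j|$ with steps $0$ and $\pm D_0$. Its endpoints are within a bounded distance of $\min L$ and $\max L$. So the first assertion holds for every sufficiently large multiple $D$ of $D_1$, independently of $i$.

Finally, suppose $w(B)\equiv 0\pmod{D_1}$. Take all $n_j=0$. Then each $y_q$ is a multiple of $D_1$, and it is either zero or at most $k_q-C_2$. By the Pigeonhole Principle, we can choose $y_q$ unmarked atoms of $z$ with $\psi$-value $q$ in groups of size $D_1$, with $w$ constant modulo $D_1$ on each group. Removing them for all $q$ leaves a sequence $S$ that satisfies \eqref{eq-remainder} and $w(S)\equiv 0\pmod{ND_0}$. Proposition \ref{prop-regular}.1 gives $D_0\mid\mu_0$. Hence $D_0\mid a$, and the walk runs through $D_0\Z$.
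\end{proof}

\begin{mtheorem}\label{mt-structure}
Let $H$ be a Transfer Krull Monoid over a subset of a finitely generated abelian group, with $\rho(H)<\infty$. Then there is a $D\geq 1$ such that every set of lengths of $H$ is $D$-spanned.
\end{mtheorem}

\begin{proof}
We may assume $H=\Bc(G_0)$. Take $D$ from Theorem \ref{thm-core}, and let $L\in\mathcal L(H)$. Then $L$ misses at most two elements of $(a+D\Z)\cap[\min L,\max L]$, one near each end. One of the three residue classes modulo $3D$ inside $a+D\Z$ avoids both. So $L$ is $3D$-spanned.
\end{proof}

\subsection{Realization}
This subsection does not use the notation of Sections \ref{sec-forests} and \ref{sec-modify}.

\begin{theorem}\label{thm-realize}
For every $D\geq 1$ there is a set $G_0$, generating $\Z^{10}$ as a monoid, such that $\rho(G_0)\leq 2(D+1)^2$ and every $D$-spanned set has a translate in $\mathcal L(G_0)$.
\end{theorem}

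\begin{proof}
Put $m=D+1$. Take $18$ symbols $s$, $s'$ and $\eps_{kl}$, where $k,l\in[1,4]$. Form the nine \emph{basic sequences}
$$X_k=\eps_{k1}\bdot\eps_{k2}\bdot\eps_{k3}\bdot\eps_{k4}^{[m]},\qquad Y_l=\eps_{1l}\bdot\eps_{2l}\bdot\eps_{3l}\bdot\eps_{4l},\qquad Z=s\bdot s',$$
except that $X_2$ and $Y_1$ each receive the additional factor $s^{[D]}$. Then
\begin{equation}\label{eq-grid}
X_1\bdot X_2\bdot X_3\bdot X_4=Y_1\bdot Y_2\bdot Y_3\bdot Y_4^{[m]}.
\end{equation}
Comparing the multiplicities of the $\eps_{kl}$ shows that every relation among the basic sequences is a multiple of \eqref{eq-grid}.

Let $G$ be the abelian group generated by the symbols, subject to each basic sequence having sum zero. By \eqref{eq-grid}, the relation $Y_1$ is redundant. The other eight eliminate $s'$, $\eps_{42}$, $\eps_{43}$, $\eps_{44}$ and the four $\eps_{k1}$. So $G\cong\Z^{10}$. A zero-sum sequence of symbols is a product of integer powers of the basic sequences. Using \eqref{eq-grid}, we can make the least exponent of an $X_k$ equal to zero, and then all exponents are non-negative. Thus it is a product of basic sequences.

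For $n,n_1,n_2\geq 1$ and $c\in[0,D-1]$, define the \emph{boxes} and \emph{gates}
$$p(n_1,n_2,c)=n_1\eps_{11}+n_2\eps_{22}+cs\quad\mbox{ and }\quad q(n,c)=n\eps_{33}+c\,\eps_{34}.$$
We call both kinds \emph{composite}, and call $c$ their \emph{cost}. Let $G_0$ consist of the composite elements and all symbols other than $\eps_{11}$, $\eps_{22}$ and $\eps_{33}$. We regard these elements as formally distinct, which does not affect sets of lengths. They generate $G$ as a group, and each occurs in a zero-sum sequence, so they generate $G$ as a monoid.

A \emph{layout} of $S\in\Bc(G_0)$ is obtained as follows. Expand each composite term into its summands, and write the result as a product of basic sequences. For $k\in[1,3]$, assign the copies of $X_k$ and $Y_k$ to the composite terms, so that each term receives as many as it has summands $\eps_{kk}$. Call $s$ and $\eps_{34}$ the \emph{markers}. The sequences $Y_1$, $X_2$ and $X_3$ are \emph{covering}: each contains $D$ or $m$ markers. The sequences $X_1$, $Y_2$ and $Y_3$ contain none. A composite term is \emph{exposed} if it receives no covering sequence.

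An \emph{item} of the layout is either a composite term with its assigned sequences, or one copy of $X_4$, $Y_4$ or $Z$. Its \emph{surplus} is the number of markers in its basic sequences, minus the cost if it has one. Only exposed terms can have negative surplus. Any collection of items whose total surplus of each marker is non-negative is a layout of a zero-sum sequence over $G_0$.

\subsection*{Claim A} $\rho(G_0)\leq 2m^2$.

Let $U$ be an atom, and choose a layout with as few exposed terms as possible. The boxes and the copies of $Z$ involve only the marker $s$, and the other items involve only $\eps_{34}$. So just one of these two groups of items occurs. Suppose there are at least two items. Since $U$ is an atom, some surplus is negative, so some term is exposed. Then no term has two covering sequences. Otherwise, we could exchange one of them for a sequence with the same index $k$ belonging to the exposed term, and so lower the number of exposed terms. Hence all surpluses lie in $[-m,m]$.

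Append terms $-1$ to the sequence of surpluses until its sum is zero. The result is a minimal zero-sum sequence, since splitting it would split $U$. By (P2), there are at most $2m$ items. Thus every atom has at least $1$ and at most $2m^2$ terms that are composite or equal to $s'$ or $\eps_{44}$. This proves Claim A.

\smallskip

Now let $L$ be $D$-spanned. Translate it so that $-D<\min L\leq 0$ and $D\Z\cap[\min L,\max L]\subseteq L$. Put $K=\lceil\max L/D\rceil\geq 0$. Define $\varphi(t)=Dt$ for $0\leq t<K$, and $\varphi(K)=\max L$. All these values lie in $L$. Take the composite terms
$$q(K+1,\,DK-\max L),\qquad p_*=p(K+1,K+1,0),$$
and, for each $\ell\in L$, the box
$$p_\ell=p(K+1-i,\ i+1,\ \varphi(i)-\ell),\quad\mbox{ where }i=\lceil\ell/D\rceil.$$
Let $N_1$ and $N_2$ be the total numbers of summands $\eps_{11}$ and $\eps_{22}$ in these boxes. By \eqref{eq-grid}, the product
\begin{multline}\label{eq-product}
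X_1^{[K+1-t]}\bdot X_2^{[N_2-1-t]}\bdot X_3^{[K-t]}\bdot X_4^{[K-t]}\\
\bdot\,Y_1^{[N_1-K-1+t]}\bdot Y_2^{[1+t]}\bdot Y_3^{[1+t]}\bdot Y_4^{[D+mt]}\bdot Z^{[D|L|]}
\end{multline}
does not depend on $t$. Its exponents are all non-negative exactly for $t\in[0,K]$, and these values give all its expressions as a product of basic sequences. It is the expansion of a sequence $B\in\Bc(G_0)$ whose composite terms are those just listed.

\subsection*{Claim B} An atom dividing $B$ has at most one composite term.

Otherwise, by the proof of Claim A, it has a layout with one exposed box and a second box having at most one covering sequence. Each box of $B$ receives at least $K+2$ sequences, and each non-covering one contains $\eps_{12}$. So the atom contains $\eps_{12}$ at least $2K+3$ times. But $B$ contains it only $K+2$ times. This proves Claim B.

\smallskip

By Claim B, every atom dividing $B$ has one of three forms:
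\begin{itemize}
\item[(i)] $X_4$, $Y_4$ or $Z$;
\item[(ii)] a single composite item that is not exposed;
\item[(iii)] an exposed item of cost $c$, together with exactly $c$ copies of $Z$ (for a box) or of $Y_4$ (for a gate).
\end{itemize}
Conversely, these are atoms. Indeed, a proper decomposition would have a factor without composite terms, which is a product of copies of $X_4$, $Y_4$ and $Z$. None of these three divides another, and none divides a sequence of type (ii) or (iii).

Since \eqref{eq-product} contains enough copies of $Z$ and $Y_4$, every layout of $B$ gives a factorization, and all factorizations arise in this way. For a layout with parameter $t$, the length is
$$y+Dt-(\mbox{total cost of the exposed terms}),$$
where $y=|L|+2+K+D+D|L|$. The gate is exposed exactly when $t=K$. So the length equals $y+\varphi(t)$ minus the total cost of the exposed boxes.

If $p_\ell$ is exposed, then $K+1-i\leq K+1-t$ and $i+1\leq t+1$. This forces $t=i$, and then $p_\ell$ takes all copies of $X_1$ and $Y_2$, so no other box is exposed. Such a layout exists, and its length is $y+\ell$. If no $p_\ell$ is exposed, then the length is $y+\varphi(t)\in y+L$. Hence $\LL(B)=y+L$.
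\end{proof}

\begin{mtheorem}\label{mt-char}
Let $\mathcal L$ be a family of finite nonempty subsets of $\Z$. Then the following are equivalent.
\begin{itemize}
\item[1.] There is a Transfer Krull Monoid $H$ over a subset of a finitely generated abelian group, with $\rho(H)<\infty$, such that every $L\in\mathcal L$ has a translate in $\mathcal L(H)$.
\item[2.] There is a Dedekind Domain with class group $\Z^{10}$ and finite elasticity in which every $L\in\mathcal L$ has a translate that is a set of lengths.
\item[3.] There is a $D\geq 1$ such that every $L\in\mathcal L$ is $D$-spanned.
\end{itemize}
\end{mtheorem}

\begin{proof}
Main Theorem \ref{mt-structure} gives $1.\Rightarrow 3$. Theorem \ref{thm-realize} and (P1) give $3.\Rightarrow 2$. The implication $2.\Rightarrow 1.$ is clear.
\end{proof}

\subsection{Class Groups of Rank One and Two}
In rank one there is at most one brick, so terms with the same head are totally ordered by size. This allows us to control all residue classes at once.

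\begin{mtheorem}\label{mt-rankone}
Let $H$ be a Transfer Krull Monoid over a subset of a finitely generated abelian group of torsion-free rank at most one, with $\rho(H)<\infty$. Then there are $D^*,M\geq 1$ such that every set of lengths of $H$ is a union of at most $M$ arithmetic progressions with difference $D^*$.
\end{mtheorem}

\begin{proof}
We may assume $H=\Bc(G_0)$, and we return to the notation of Section \ref{sec-forests}. Call the terms of level $d+1$ \emph{upper} and the others \emph{lower}. Since $d\leq 1$, every lower term equals its head, and there is at most one brick $b$. An upper term has the form $g=h(g)+\beta(g)b$, where $\beta=0$ if there is no brick. Let $\Phi$ be the set of fillings. Each consists of $b$ and some lower heads.

For a root $r$, the set of $n\in\Z_+^\Phi$ with $\mu(r+\sum_fn_ff)=1$ is closed downwards. By Dickson's Lemma, it is a finite union of sets $n_0+\Z_+^{\Phi'}$ with $\Phi'\subseteq\Phi$. So by \eqref{eq-mu}, there are finitely many \emph{patterns} $\tau=(c_\tau,\Phi_\tau)$ such that a sequence $U$ is an atom if and only if $w(U)\in c_\tau+\sum_{f\in\Phi_\tau}\Z_+f$ for some $\tau$.

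Let $B\in\Bc(G_0)$ and $L=\LL(B)$. A \emph{frame} consists of disjoint sequences $J_1,\ldots,J_k$ of upper terms of $B$, together with patterns $\tau_1,\ldots,\tau_k$. Its \emph{top set} $\Lambda\subseteq L$ is the set of all numbers
$$k+\max\LL\big(B\bdot(U_1\bdot\ldots\bdot U_k)^{[-1]}\big),$$
where each $U_i$ is an atom with pattern $\tau_i$ and upper terms $J_i$, and $U_1\bdot\ldots\bdot U_k\mid B$.

\subsection*{Claim A} There are $D_2$ and $M_2$, depending only on $G_0$, such that every top set is a union of at most $M_2$ arithmetic progressions with difference $D_2$.

Assume $\Lambda\neq\emptyset$. The atom $U_i$ is determined by $J_i$ and $w(U_i)$. The possible vectors $w(U_i)$ are exactly the sums of $c_{\tau_i}$ and $s_i$ fillings from $\Phi_{\tau_i}$, where $s_i$ is fixed by the number of bricks of $J_i$. The product of the $U_i$ divides $B$ exactly when $\sum_iw(U_i)\leq w(B)$. Put $v=w(B)-\sum_ic_{\tau_i}$ and $s_\tau=\sum_{\tau_i=\tau}s_i$. Then $\Lambda-k$ is the set of values
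$$\mu\Big(v-\sum_\tau\sum_{f\in\Phi_\tau}n_{\tau,f}f\Big),$$
where $n_{\tau,f}\in\Z_+$, \ $\sum_fn_{\tau,f}=s_\tau$ for all $\tau$, and the argument of $\mu$ is non-negative. This set is defined by a first-order formula over $(\Z,+,<)$ with parameters $v$ and $(s_\tau)$. The formula does not depend on $B$, on $k$ or on the frame. So (P6) proves Claim A.

\smallskip

Let $D$ be a multiple of $ND_2$ for which Theorem \ref{thm-core} holds. Put $k_0=D^{|\Omega|+1}$ and $C=R(R+1)k_0$, and let $D^*\geq C+D$ be a multiple of $D$. The \emph{type} of an upper term $g$ is
$$\big(h(g),\ \beta(g)\bmod D,\ \min\{\beta(g),D|\Phi|\}\big).$$
Order the terms of $B$ of each type by increasing $\beta$, and call the first $Rk_0$ of them \emph{small}. The number of frames that have $k\leq k_0$ and consist of small terms is bounded independently of $B$. Let $P$ be the set of endpoints of the progressions that Claim A gives for these frames. Then $|P|$ is bounded as well.

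Let $\ell\in L$, and let $z$ be a factorization of length $\ell$. Remove from $z$ groups of $D$ atoms having the same $w$ modulo $D$, until only $k\leq k_0$ atoms $U_1,\ldots,U_k$ remain. Then $k\equiv\ell\pmod D$ and $w(U_1\bdot\ldots\bdot U_k)\equiv w(B)\pmod D$.

For each type, replace the $j$-th term of that type in $U_1\bdot\ldots\bdot U_k$ by the $j$-th term of that type in $B$. The new terms are small, and no value of $\beta$ increases. If one decreases, then it decreases by a multiple of $D$ and stays at least $D|\Phi|$. Write each $w(U_i)$ as a root plus fillings. We can then make up for the lost bricks by deleting fillings, $D$ equal ones at a time, together with the corresponding lower terms. This turns $U_i$ into a zero-sum sequence $U_i^*$ with $w(U_i^*)\equiv w(U_i)\pmod D$. It is an atom, since deleting fillings cannot increase $\mu$.

Put $B^*=B\bdot(U_1^*\bdot\ldots\bdot U_k^*)^{[-1]}$, so $w(B^*)\equiv 0\pmod D$. The product of the $U_i^*$ divides a product of at most $(R+1)k_0$ atoms of $z$. By \eqref{eq-nu}, the subset $k+\LL(B^*)$ of $L$ therefore contains a number within $C$ of $\ell$. Its maximum $\lambda\geq\ell-C$ lies in the top set of a frame of small terms. By Proposition \ref{prop-regular}.1, we have $\lambda\equiv k\equiv\ell\pmod{D_2}$.

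Now suppose $\ell+D^*\notin L$. The number $\ell+D^*-k$ is a multiple of $D$ and is at least $\min\LL(B^*)+D$. So Theorem \ref{thm-core}, applied to $B^*$ with $a=0$, forces $\ell+D^*>\lambda-D$. Thus $|\ell+D^*-\lambda|\leq C+D^*$. Also, $\ell+D^*$ is congruent to $\lambda$ modulo $D_2$ but does not lie in the top set. Hence the progression containing $\lambda$ has an endpoint between $\lambda$ and $\ell+D^*$, and so $\ell+D^*$ is within $C+D^*$ of $P$.

We have shown that the number of $\ell\in L$ with $\ell+D^*\notin L$ is bounded independently of $B$. This is the number of maximal arithmetic progressions with difference $D^*$ in $L$.
\end{proof}

In rank two, an arbitrary finite set can already appear inside one residue class.

\begin{theorem}\label{thm-ranktwo}
There is a Dedekind Domain with class group $\Z^2$ and elasticity at most $4$ that has the following property. For every finite set $J$ of at least two positive integers, there are a set of lengths $L$ and an integer $y$ with
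$$L\cap(y+3\Z)=\{y-3j:\ j\in J\}.$$
\end{theorem}

\begin{proof}
Put $a=(0,3)$, $b=(0,4)$ and $r=(-1,4)$. For $j,k\geq 1$, put $p_j=(1,-12j)$ and $r_k=(-k,3)$. Let $G_0$ consist of $\pm a$, $\pm b$, $r$, and all $p_j$ and $r_k$. It generates $\Z^2$ as a monoid, so (P1) applies.

In an atom, distribute the terms $p_j$ among the terms $r$ and $r_k$ so that the first coordinates cancel. Each resulting group has negative second coordinate. We obtain a minimal zero-sum sequence of integers whose positive terms are $3$ or $4$. By (P2), every atom has between $1$ and $4$ terms equal to $-a$, $-b$, $r$ or some $r_k$. Hence $\rho(G_0)\leq 4$.

Given $J$, put $n=\sum_{j\in J}j$ and $k=|J|-1$, and consider the zero-sum sequence
$$B=r\bdot r_k\bdot\prod_{j\in J}p_j\bdot a^{[4n]}\bdot b^{[3n]}\bdot(-a)^{[4n+1]}\bdot(-b).$$
The atoms dividing $B$ that contain neither $r$ nor $r_k$ are $a\bdot(-a)$, \ $b\bdot(-b)$ and $V=(-a)^{[4]}\bdot b^{[3]}$. Any other atom contains none of these three. We describe it by its pair of signed multiplicities of $a$ and $b$, the second of which is at least $-1$.

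A zero-sum subsequence of this kind that contains $r$ but not $r_k$ has exactly one term $p_j$, and its pair is
$$(4u_1,\ 3(j-u_1)-1)\quad\mbox{with }u_1\in[0,j].$$
Here $u_1<0$ is excluded because $V$ would then be a subsequence. Likewise, one that contains $r_k$ and the remaining terms $p_i$ has the pair
$$(4u_2-1,\ 3(n-j-u_2))\quad\mbox{with }u_2\in[0,n-j].$$
One that contains both $r$ and $r_k$ has the pair $(4u-1,\,3(n-u)-1)$ with $u\in[0,n]$. This last sequence is not an atom. Indeed, take any $j\in J$, and put $u_2=\min\{u,n-j\}$ and $u_1=u-u_2$. The two pairs above then add up to the third without cancellation.

So every factorization of $B$ has one atom of each of the first two forms. Let $u$ be its number of atoms $V$. Counting the terms $\pm b$ gives $u=u_1+u_2$. Put $e_1=1$ if $u_1=j$, and $e_1=0$ otherwise. Put $e_2=1$ if $u_2=0$, and $e_2=0$ otherwise. Counting the terms $-a$ and $-b$ shows that the length is
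$$2+u+(4n+1-4u-e_2)+(1-e_1)=4n+4-3u-e_1-e_2.$$
Put $y=4n+2$. The length is congruent to $y$ modulo $3$ exactly when $e_1=e_2=1$. In that case $u=j$, and the length is $y-3j$. Such a factorization exists for every $j\in J$.
\end{proof}

\subsection*{Summary}
Let $H$ be a Transfer Krull Monoid over a subset of a finitely generated abelian group of torsion-free rank $d$, with $\rho(H)<\infty$.
\begin{itemize}
\item[1.] For some $D$, all sets of lengths of $H$ are $D$-spanned (Main Theorem \ref{mt-structure}). This contains the finiteness of $\Delta(H)$ proved in \cite{Gr}.
\item[2.] Up to translation, there is no further restriction, already for Dedekind Domains with class group $\Z^{10}$ (Main Theorem \ref{mt-char}).
\item[3.] If $d\leq 1$, then the sets of lengths are also unions of boundedly many arithmetic progressions with a common difference (Main Theorem \ref{mt-rankone}). This fails for $d=2$ (Theorem \ref{thm-ranktwo}).
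\end{itemize}

For Krull Monoids with class group $\Z$, the conclusions of Items 1 and 3 follow from the finiteness of $\Delta(H)$ alone, by \cite[Theorem 4.2]{GGSS}. We do not know whether this is true of Item 1 in higher rank. We have also not determined the least rank for which Item 2 holds, nor proved a converse to Item 3.

\begin{thebibliography}{99}

\bibitem{BF} J.~Beck and T.~Fiala, \emph{``Integer-making'' theorems}, Discrete Appl. Math. \textbf{3} (1981), 1--8.

\bibitem{CKLPP} J.~Cslovjecsek, M.~Kouteck\'y, A.~Lassota, M.~Pilipczuk and A.~Polak, \emph{Parameterized algorithms for block-structured integer programs with large entries}, arXiv:2311.01890.

\bibitem{DRS} J.~A.~De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{Ge88} A.~Geroldinger, \emph{\"Uber nicht-eindeutige Zerlegungen in irreduzible Elemente}, Math. Z. \textbf{197} (1988), 505--529.

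\bibitem{GG} A.~Geroldinger and D.~J.~Grynkiewicz, \emph{On the arithmetic of Krull monoids with finite Davenport constant}, J. Algebra \textbf{321} (2009), 1256--1284.

\bibitem{GGSS} A.~Geroldinger, D.~J.~Grynkiewicz, G.~J.~Schaeffer and W.~A.~Schmid, \emph{On the arithmetic of Krull monoids with infinite cyclic class group}, J. Pure Appl. Algebra \textbf{214} (2010), 2219--2250.

\bibitem{GHK} A.~Geroldinger and F.~Halter-Koch, \emph{Non-Unique Factorizations: Algebraic, Combinatorial and Analytic Theory}, Chapman \& Hall/CRC, 2006.

\bibitem{Gr} D.~J.~Grynkiewicz, \emph{The Characterization of Finite Elasticities}, Lecture Notes in Math. \textbf{2316}, Springer, 2022; arXiv:2012.12757.

\bibitem{Ho} A.~J.~Hoffman, \emph{On approximate solutions of systems of linear inequalities}, J. Research Nat. Bur. Standards \textbf{49} (1952), 263--265.

\bibitem{Ka} F.~Kainrath, \emph{Factorization in Krull monoids with infinite class group}, Colloq. Math. \textbf{80} (1999), 23--30.

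\bibitem{La} J.-L.~Lambert, \emph{Une borne pour les g\'en\'erateurs des solutions enti\`eres positives d'une \'equation diophantienne lin\'eaire}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{305} (1987), 39--40.

\bibitem{Ma} D.~Marker, \emph{Model Theory: An Introduction}, Springer, 2002.

\bibitem{Sc} W.~A.~Schmid, \emph{A realization theorem for sets of lengths}, J. Number Theory \textbf{129} (2009), 990--999.

\end{thebibliography}

\end{document}
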